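\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Pairwise Hamiltonian perfect matchings in dense graphs and random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the minimum degree version of Kotzig's perfect 1-factorization
problem: how many perfect matchings can we find in a graph so that any two of
them form a Hamilton cycle? We show that if $n$ is even, then minimum degree
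$(1/2+\e)n$ forces $\Omega(\e^4n/\log^3n)$ such matchings. The constant $1/2$ is
best possible, and so is the number of matchings, up to the polylogarithmic
factor. It follows that the minimum degree threshold for $k$ such matchings is
$(1/2+o(1))n$ for all $3\le k\le n/\log^4n$. We then show that if $np\ge\log^3n$
then w.h.p.\ $G_{n,p}$ contains $\Omega(np/\log^2n)$ such matchings.
\end{abstract}

\section{Introduction}

This paper is about perfect matchings that combine in pairs to give Hamilton
cycles. Throughout, $G$ is a graph with an even number $n$ of vertices. A set of
perfect matchings of $G$ is a \emph{Kotzig family} if the union of any two of
them is a Hamilton cycle. We let $k(G)$ denote the largest size of a Kotzig
family. The members of such a family are edge disjoint, and so
$k(G)\le\delta(G)$, the minimum degree.

Kotzig \cite{Ko} conjectured in 1963 that $k(K_n)=n-1$, and he verified this when
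$n-1$ is prime. Anderson \cite{An} dealt with the case where $n/2$ is prime. Only
finitely many other cases are known, see Rosa \cite{Ro}. Recently Cheng and
Sgueglia \cite{CS} proved that $k(K_n)\ge n-n^{0.525}$ for large $n$. These
constructions are algebraic and use all, or nearly all, of the edges of $K_n$.
Glock and Sgueglia \cite{GS} took up the problem for random graphs. They showed
that if $k$ is fixed and $p\ge C(k)\log n/n$, then $k(G_{n,p})\ge k$ with high
probability (w.h.p.). Glock, Lichev and Sgueglia \cite{GLS} sharpened this to a
hitting time result, again for fixed $k$. The difficulty in letting $k$ grow is
that a change made to one matching affects $k-1$ unions at once.

Dirac's theorem \cite{Di} says that $\delta(G)\ge n/2$ implies $k(G)\ge2$ when
$n\ge4$. We ask what minimum degree forces $k(G)\ge k$. Already for $k=3$ the
answer is not always $n/2$. Indeed, if $4\mid n$ then $k(K_{n/2,n/2})=2$, because
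two bijections that form a Hamilton cycle must then have opposite signs, see
Laufer \cite{La}. Our main result is that slightly more than $n/2$ forces a
family of almost linear size. We are not aware of an earlier result on this
question.

\begin{theorem}\label{th1}
There is an absolute constant $c>0$ such that the following holds for all
sufficiently large even $n$. If $\e\ge n^{-1/7}$ and $\delta(G)\ge(1/2+\e)n$, then
\[
k(G)\ge\frac{c\,\e^4n}{\log^3n}.
\]
\end{theorem}

Let $d(n,k)$ be the least $d$ such that $\delta(G)\ge d$ implies $k(G)\ge k$. The
graph $K_{n/2-1,n/2+1}$ has no perfect matching, so $d(n,k)\ge n/2$. Putting
$\e=(\log n)^{-1/5}$ in Theorem \ref{th1} now determines $d(n,k)$ asymptotically.

\begin{corollary}\label{cor1}
$d(n,k)=(1/2+o(1))n$, uniformly for $3\le k\le n/\log^4n$.
\end{corollary}

For very dense graphs the same proof gives the correct order of magnitude.

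\begin{theorem}\label{th2}
For every $\gamma>0$ there is $c_\gamma>0$ such that if $n$ is even and
sufficiently large and $\delta(G)\ge n-n^{1-\gamma}$, then $k(G)\ge c_\gamma n$.
\end{theorem}

Our last result is for random graphs. It is within a factor $O(\log^2n)$ of the
minimum degree bound, whereas the results of \cite{GLS,GS} concern families of
bounded size.

\begin{theorem}\label{th3}
There is an absolute constant $c>0$ such that if $n$ is even and $np\ge\log^3n$,
then w.h.p.
\[
k(G_{n,p})\ge\frac{c\,np}{\log^2n}.
\]
\end{theorem}

\begin{remark}
We obtain no new case of Kotzig's conjecture itself. We also leave open the exact
value of $d(n,k)$, and the question of whether the logarithmic factors in
Theorems \ref{th1} and \ref{th3} can be removed.
\end{remark}

Theorems \ref{th1} and \ref{th2} are proved in Section \ref{sec1} and Theorem
\ref{th3} is proved in Section \ref{sec3}.

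\section{Notation}

Logarithms are natural. $S_r$ and $A_r$ are the symmetric and alternating groups
on $[r]$, and $1$ is their identity. We write $x\pi$ for the image of $x$ under
$\pi$, and so we multiply permutations from left to right. All representations
are real, finite dimensional and orthogonal. For a linear map $T$, we let $\|T\|$
denote its operator norm.

Each proof starts by choosing an integer $R\ge2$ with $R=o(n)$. We then fix a
prime $L$ with
\[
\frac{n}{6.8R}\le L\le\frac{n}{6.2R},
\]
which exists by the prime number theorem, and we put
\[
r=5R,\qquad \ell=\frac{L-1}{2}\ge\frac{n}{3r}.
\]
Since $0.2RL\le n-6RL\le0.8RL$, there are integers $s,t$ such that
\begin{equation}\label{split}
n=rL+R(L+2s)+t,\qquad 0\le s\le\ell,\qquad R\le t<3R.
\end{equation}
Here $t$ is even, because $n$ is.

\section{Probabilistic and Algebraic Tools}

{\bf Hoeffding's Inequality \cite{Ho}:} If $A$ is a uniformly random $m$-subset
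of $[n]$ and $N\subseteq[n]$ is fixed, then for $u>0$,
\begin{equation}\label{hoeff}
\Pr\left(|A\cap N|\le(|N|/n-u)m\right)\le e^{-2u^2m}.
\end{equation}

\noindent
{\bf The Box Inequality:} Let $X,X',Y,Y'$ be independent, with $X'$ distributed
as $X$ and $Y'$ as $Y$. For a bounded real function $\phi$ and any sets
$\cA,\cB$, two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{box}
\left|\E\left(1_{\cA}(X)1_{\cB}(Y)\phi(X,Y)\right)\right|^4\le
\E\left(\phi(X,Y)\phi(X,Y')\phi(X',Y)\phi(X',Y')\right).
\end{equation}

\noindent
{\bf Permutation Groups:} We use the following classical facts, for $r\ge5$.
\begin{description}
\item[(P1)] If the supports of a set of 3-cycles form a connected hypergraph,
then these 3-cycles generate the alternating group on the union of their
supports.
\item[(P2)] Every element of $A_r$ is a commutator of two elements of $A_r$, see
Ore \cite{Or}.
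\item[(P3)] Let $o\in[r]$. The sum of transpositions $J=\sum_{x\ne o}(o\,x)$ has
only integer eigenvalues in the regular representation of $S_r$, see Flatto,
Odlyzko and Wales \cite{FOW}.
\item[(P4)] The real irreducible representations of $S_r$ are absolutely
irreducible. Apart from the trivial and sign representations, they have dimension
at least two. See \cite{JK}.
\end{description}

\section{Proof of Theorem \ref{th1}}\label{sec1}

\subsection{Outline of proof}

The proof has three phases.
\begin{description}
\item[(a)] We split the vertices into small cells. For each $a\in\Z_L$ we
prescribe which cells are joined by the matching $M_a$. This is done so that
$M_a\cup M_b$ is a Hamilton cycle if and only if a certain product
$g_1g_2\cdots g_{2\ell}$ lies in a fixed subset of $S_r$ of density at least
$1/r$. The factors come alternately from $M_b$ and $M_a$.
\item[(b)] We put a product distribution on the choices for each $M_a$. We show
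that if the product in (a) is well distributed even when $M_a$ and $M_b$ are
confined to very small sets, then a large Kotzig family can be chosen greedily.
\item[(c)] We use the degree condition to find distributions with this property.
This is a second moment calculation, which reduces to a spectral gap.
\end{description}
Products as in (a) are called \emph{interleaved}. Their mixing was studied by
Gowers and Viola \cite{GV} and Derksen and Viola \cite{DV}, for factors that range
over the whole of a quasirandom group. Here each factor has to be a matching of
$G$, and it will take only $O(r)$ values. The greedy choice in (b) is a standard
embedding argument, as in Graham, R\"odl and Ruci\'nski \cite{GRR}. Phases 1 and 2
do not use the degree condition, and they will be used again in Section
\ref{sec3}.

\subsection{Phase 1: Building a frame}

For $0\le j\le\ell$ let $I_j=\Z_L\cup\{u_z:1\le|z|\le j\}$, where the $u_z$ are
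new symbols. For $a\in\Z_L$ let
\[
B_a^{j}=\big\{\{u_z,a+z\}:1\le|z|\le j\big\}\cup
\big\{\{a+z,a-z\}:j<z\le\ell\big\}.
\]
This is a matching that covers all of $I_j$ except for $a$. The case $j=0$ is
Kotzig's construction. The general case, together with the next lemma and its
proof, is due to Cheng and Sgueglia \cite{CS}. (We have deleted one of their
vertices.)

\begin{lemma}\label{base}
If $a\ne b$ then $B_a^j$ and $B_b^j$ are disjoint, and their union is a path from
$a$ to $b$ through all of $I_j$.
\end{lemma}

\begin{proof}
View the union as a multigraph. Then $a,b$ have degree one and all other vertices
have degree two, so it suffices to show that there is no cycle $C$. Give weight
$x$ to $x\in\Z_L$ and weight $-z$ to $u_z$. The total weight of an edge of
$B_a^j$ is $a$ times the number of its ends in $\Z_L$. So if $C$ has $m$ vertices
in $\Z_L$, then its total weight is $am$, and likewise it is $bm$. Thus $L\mid m$.
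But $m>0$ because every edge meets $\Z_L$, and $m<L$ because $a\notin C$.
\end{proof}

Using \eqref{split}, we partition $V(G)$ into
\begin{itemize}
\item cells $V_x$, $x\in\Z_L$, of size $r$, each of which is labelled by $[r]$;
\item cells $V_i'$, $i\in I_s$, of size $R$;
\item one cell $U$ of size $t$.
\end{itemize}
We split each $V_x$ further into four pieces, of sizes $R$, $t$, $2R-t/2$ and
$2R-t/2$. These pieces, the cells $V_i'$ and the cell $U$ will be called
\emph{atoms}. Every atom has between $R/2$ and $3R$ vertices. The cells $V_i'$ and
$U$ are only needed to deal with divisibility.

The matching $M_a$ will have a fixed part and a variable part. The \emph{fixed
part} $F_a$ is chosen once and for all. It consists of perfect matchings of $G$
between
\begin{itemize}
\item the first piece of $V_a$ and $V_a'$;
\item the second piece of $V_a$ and $U$;
\item the third and fourth pieces of $V_a$;
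\item $V_i'$ and $V_j'$, for each $\{i,j\}\in B_a^s$.
\end{itemize}
The \emph{variable part} consists of a perfect matching of $G$ between $V_x$ and
$V_y$ for each $\{x,y\}\in B_a^0$. Together the two parts form a perfect matching
of $G$. We assume for now that all of these matchings exist.

Fix $a\ne b$ and let $a=x_0,x_1,\ldots,x_{2\ell}=b$ be the path
$B_a^0\cup B_b^0$. The matching from $V_{x_{j-1}}$ to $V_{x_j}$ is a permutation
$g_j\in S_r$. It belongs to $M_b$ for odd $j$ and to $M_a$ for even $j$. Let
\[
\pi=g_1g_2\cdots g_{2\ell}.
\]

\begin{lemma}\label{target}
There is a set $H_{ab}\subseteq S_r$, depending only on $F_a$ and $F_b$, such that
\begin{description}
\item[(a)] $M_a\cup M_b$ is a Hamilton cycle if and only if $\pi\in H_{ab}$.
\item[(b)] $|H_{ab}|\ge(r-1)!$.
\item[(c)] Exactly half of the members of $H_{ab}$ are even.
\end{description}
\end{lemma}

\begin{proof}
(a) The two variable parts form $r$ disjoint paths that cover $\bigcup_xV_x$. They
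join vertex $i$ of $V_a$ to vertex $i\pi$ of $V_b$, for $i\in[r]$. By Lemma
\ref{base}, the components of $F_a\cup F_b$ are single edges inside $V_a$ or
$V_b$, together with $t$ paths of length two that cover $U$ and $R$ paths that
cover $\bigcup_iV_i'$. Each component has both of its ends in $V_a\cup V_b$, and
each vertex of $V_a\cup V_b$ is an end of exactly one of them. So they define a
perfect matching $\omega$ on $V_a\cup V_b$. Let $H_{ab}$ be the set of
permutations that, viewed as matchings from $V_a$ to $V_b$, form a single cycle
with $\omega$.

(b) Start with $\omega$ and choose the images of $1,2,\ldots,r-1$ in turn, never
closing a cycle. At step $i$ there are $r-i+1$ unused vertices of $V_b$, and at
most one of them is the other end of the path that ends at $i$. This gives at
least $(r-1)!$ outcomes. Each is a path through all $2r$ vertices, and the last
edge closes it.

(c) There is an edge $\{i,j\}$ of $\omega$ inside $V_a$. Exchanging $i$ and $j$
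preserves $\omega$. So $g\mapsto(i\,j)g$ maps $H_{ab}$ to itself, and it reverses
parity.
\end{proof}

\subsection{Phase 2: Choosing the matchings}

Suppose that for each pair $\{x,y\}\subseteq\Z_L$ we are given a distribution
$\mu_{xy}$ on the perfect matchings of $G$ between $V_x$ and $V_y$. Independent
choices from these make the set $\Omega_a$ of possibilities for $M_a$ into a
probability space.

Fix $a\ne b$ and put
\[
q=\frac{|H_{ab}|}{r!}\ge\frac1r,\qquad h=1_{H_{ab}}-q.
\]
Let $X,X'\in\Omega_b$ and $Y,Y'\in\Omega_a$ be independent. Write $\pi(X,Y)$ for
the value of $\pi$ when $M_b=X$ and $M_a=Y$, and let
\[
W_{ab}=\E\big(h(\pi(X,Y))\,h(\pi(X,Y'))\,h(\pi(X',Y))\,h(\pi(X',Y'))\big).
\]
Note that $W_{ab}\ge0$, by \eqref{box}.

\begin{lemma}\label{greedy}
Suppose that $0<\lambda\le L$ and that $W_{ab}\le e^{-\lambda}$ for all $a\ne b$.
Then
\[
k(G)\ge\left\lfloor\frac{\lambda}{12\log(2r)}\right\rfloor.
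\]
\end{lemma}

\begin{proof}
Let $k\le L$ be the right hand side and let $\theta=(2r)^{-3k}$, so that
$W_{ab}\le\theta^4$. Call two matchings \emph{mates} if they form a Hamilton
cycle. It follows from \eqref{box} and Lemma \ref{target} that for
$\cA\subseteq\Omega_a$ and $\cB\subseteq\Omega_b$,
\begin{equation}\label{dense}
\Pr(M_a\in\cA,\ M_b\in\cB,\ M_a\text{ and }M_b\text{ are mates})\ge
\frac{\Pr(\cA)\Pr(\cB)}{r}-\theta.
\end{equation}

We choose $M_0,M_1,\ldots,M_{k-1}$ in turn. Suppose that $M_0,\ldots,M_{a-1}$ have
been chosen. For $a\le b<k$ let $\cC_b$ be the set of their common mates in
$\Omega_b$. We maintain $\Pr(\cC_b)\ge(2r)^{-a}$, which is trivial for $a=0$.

For $a<b<k$ let $\cA_b$ be the set of members of $\cC_a$ whose mates in $\cC_b$
have total probability less than $\Pr(\cC_b)/(2r)$. Applying \eqref{dense} to
$\cA_b$ and $\cC_b$ gives $\Pr(\cA_b)\Pr(\cC_b)\le2r\theta$. Therefore
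\[
\sum_{b>a}\Pr(\cA_b)\le k\theta(2r)^{a+1}\le k(2r)^{-2k}<(2r)^{-a}\le\Pr(\cC_a).
\]
So we can choose $M_a\in\cC_a\setminus\bigcup_b\cA_b$, and the induction
continues.
\end{proof}

We next write $W_{ab}$ in terms of linear operators. Let $\cH_0$ be the space of
real functions on $S_r$ that sum to zero over the even permutations and also over
the odd permutations. Give it the norm $\|f\|^2=\sum_wf(w)^2$. Then $h\in\cH_0$ by
Lemma \ref{target}(c), and $\|h\|^2\le r!$. The group $S_r$ acts on $\cH_0$ by
$(gf)(w)=f(wg)$, and
\begin{equation}\label{avg}
\sum_{g\in A_r}gf=0\qquad\text{for all }f\in\cH_0.
\end{equation}
So $S_r^4$ acts on $\cH=\cH_0^{\otimes4}$, which is a space of functions on
$S_r^4$. We identify a group element with the operator that it induces. Let $g_j'$
be an independent copy of $g_j$ and let
\[
T_j=\begin{cases}
\E\,(g_j,g_j,g_j',g_j')&j\text{ odd},\\
\E\,(g_j,g_j',g_j,g_j')&j\text{ even}.
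\end{cases}
\]
The pairs $(g_j,g_j')$ are independent of each other, and so
\begin{equation}\label{transfer}
W_{ab}=\big(T_1T_2\cdots T_{2\ell}\,h^{\otimes4}\big)(1,1,1,1).
\end{equation}

\subsection{Phase 3: Mixing}

A \emph{web} with root $o\in[r]$ is a list of 3-cycles
$\sigma_{x,1},\sigma_{x,2}$, for $x\in[r]\setminus\{o\}$, such that $\sigma_{x,1}$
moves $o$, $\sigma_{x,2}$ moves $x$, and the supports of $\sigma_{x,1}$ and
$\sigma_{x,2}$ intersect. Repetitions are allowed. The \emph{step} of the web is
the random permutation $\sigma$ that is the identity with probability $1/2$, and
is otherwise a uniformly random entry of the list.

A random permutation is \emph{flexible} if it has the form $\sigma m$, where
$m\in S_r$ is fixed and $\sigma$ is the step of a web. If we conjugate all entries
of a web by the same permutation, or invert all of them, then we get another web.
So we could equally well use the form $m\sigma$, and the inverse of a flexible
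permutation is flexible. In particular, it does not matter in which direction we
read a matching.

Call our partition \emph{good} if every vertex of $G$ has at least $|A|/2+1$
neighbors in every atom $A$.

\begin{lemma}\label{flex}
If the partition is good then the fixed parts $F_a$ exist, and the distributions
$\mu_{xy}$ can be chosen to be flexible.
\end{lemma}

\begin{proof}
A bipartite graph with $N$ vertices on each side and minimum degree at least $N/2$
has a perfect matching, by Hall's theorem. This gives the $F_a$. It also gives a
perfect matching $m\in S_r$ from $V_x$ to $V_y$.

Define a digraph on $[r]$ by putting $i\to j$ if $i\ne j$ and vertex $i$ of $V_x$
is adjacent to vertex $jm$ of $V_y$. If a 3-cycle $\sigma$ follows a directed
triangle, then $\sigma m$ is also a matching of $G$. Each of $V_x,V_y$ consists of
four atoms, so all in-degrees and out-degrees are at least $r/2+3$. Hence there is
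a directed path of length two from any vertex to any other, and so every arc lies
in a directed triangle. Fix $o\in[r]$. For each $i\ne o$ take a path
$o\to j\to i$, and let $\sigma_{i,1},\sigma_{i,2}$ follow directed triangles
through its first and second arcs. This is the required web.
\end{proof}

The next lemma is a comparison argument of the kind used by Diaconis and
Saloff-Coste \cite{DS}. Let $C_0=8\cdot(9!)^2$.

\begin{lemma}\label{poincare}
Let $\sigma$ be the step of a web. In any representation of $A_r$, let
$S=\E\sigma$ and let $K$ be the space of vectors fixed by $A_r$. Then every vector
$v$ satisfies
\[
\dist(v,K)^2\le C_0r\left(\|v\|^2-\|Sv\|^2\right).
\]
\end{lemma}

\begin{proof}
Let $\Delta_x=\|\sigma_{x,1}v-v\|^2+\|\sigma_{x,2}v-v\|^2$ and let $\sigma'$ be an
independent copy of $\sigma$. Keeping only the cases where exactly one of
$\sigma,\sigma'$ is the identity, we get
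\begin{equation}\label{energy}
\|v\|^2-\|Sv\|^2=\frac12\E\|\sigma v-\sigma'v\|^2\ge
\frac{1}{8(r-1)}\sum_{x\ne o}\Delta_x.
\end{equation}

Let $o,x,y$ be distinct. The supports of
$\sigma_{x,1},\sigma_{x,2},\sigma_{y,1},\sigma_{y,2}$ form a connected hypergraph
on at most nine points, including $o,x,y$. By (P1), the 3-cycle $(o\,x)(o\,y)$
lies in the group that they generate. This group has order less than $9!$, so
$(o\,x)(o\,y)$ is a product of at most $9!$ of these four 3-cycles. The triangle
inequality then gives
\[
\|(o\,x)(o\,y)v-v\|^2\le(9!)^2(\Delta_x+\Delta_y).
\]
Let $J$ be as in (P3) and let $\Lambda=J^2/(r-1)^2$. This is the average of
$(o\,x)(o\,y)$ over all $x,y\ne o$. So it acts in our representation of $A_r$, and
it is self-adjoint. We have
\begin{equation}\label{compare}
\langle v,v-\Lambda v\rangle=\frac{1}{2(r-1)^2}\sum_{x,y\ne o}
\|(o\,x)(o\,y)v-v\|^2\le\frac{(9!)^2}{r-1}\sum_{x\ne o}\Delta_x.
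\end{equation}

In the regular representation $J$ is symmetric and has norm at most $r-1$. So (P3)
implies that $\prod_{i=0}^{r-1}(J^2-i^2)=0$ in the group algebra. Thus every
eigenvalue of $\Lambda$ other than 1 is at most $((r-2)/(r-1))^2\le1-1/r$. If
$\Lambda w=w$ then $w$ is fixed by every $(o\,x)(o\,y)$, by the equality in
\eqref{compare}, and then $w\in K$ by (P1). It follows that
\[
\langle v,v-\Lambda v\rangle\ge\frac{\dist(v,K)^2}{r}.
\]
Now combine this with \eqref{energy} and \eqref{compare}.
\end{proof}

Each $T_j$ may have norm one. The point of the next lemma is that two consecutive
operators, which come from different matchings, have no almost invariant vector in
common. Let $c_1=1/(130C_0)$.

\begin{lemma}\label{gap}
If $g_{2i-1}$ and $g_{2i}$ are flexible then $\|T_{2i-1}T_{2i}\|\le1-c_1/r$.
\end{lemma}

\begin{proof}
Write $g_{2i-1}=m\sigma$ and $g_{2i}=\tau m'$, where $\sigma,\tau$ are steps of
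webs. Put $S=\E(\sigma,\sigma,1,1)$ and $S'=\E(\tau,1,\tau,1)$. Then
\[
T_{2i-1}T_{2i}=(m,m,m,m)\cdot\E(1,1,\sigma,\sigma)\cdot SS'\cdot
\E(1,\tau,1,\tau)\cdot(m',m',m',m').
\]
Every factor has norm at most one, so it is enough to bound $\|SS'\|$.

Let $K\subseteq\cH$ be the space fixed by all $(g,g,1,1)$, $g\in A_r$, and let
$K'$ be the space fixed by all $(g,1,g,1)$, $g\in A_r$. Take a unit vector
$u\in\cH$ and put
\[
v=S'u,\qquad\eta=1-\|Sv\|^2,\qquad\beta=(C_0r\eta)^{1/2}.
\]
Both $\|u\|^2-\|S'u\|^2$ and $\|v\|^2-\|Sv\|^2$ are at most $\eta$. So Lemma
\ref{poincare} gives $\dist(u,K')\le\beta$ and $\dist(v,K)\le\beta$. Since $S'$
fixes $K'$ pointwise and $\|S'\|\le1$, we also have $\dist(v,K')\le\beta$.

Thus for $g,g'\in A_r$, each of $(g,g,1,1)$ and $(g',1,g',1)$ moves $v$ by at most
$2\beta$. Their commutator is $([g,g'],1,1,1)$, and it moves $v$ by at most
$8\beta$. By (P2),
\[
\|(g,1,1,1)v-v\|\le8\beta\qquad\text{for all }g\in A_r.
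\]
Averaging over $g$ and using \eqref{avg}, we get $\|v\|\le8\beta$. So
$1-\eta\le\|v\|^2\le64C_0r\eta$, and hence $\eta\ge1/(65C_0r)$. Finally,
$\|SS'u\|=(1-\eta)^{1/2}\le1-\eta/2$.
\end{proof}

\begin{lemma}\label{main}
There is an absolute constant $c_2>0$ such that if $R^3\log R=o(n)$, $n$ is large
and $G$ has a good partition, then
\[
k(G)\ge\frac{c_2n}{R^2\log R}.
\]
\end{lemma}

\begin{proof}
Use the distributions from Lemma \ref{flex}. No value of a function in $\cH$
exceeds its norm. So \eqref{transfer} and Lemma \ref{gap} imply that for all
$a\ne b$,
\[
W_{ab}\le(r!)^2\left(1-\frac{c_1}{r}\right)^{\ell}\le
\exp\left\{2r\log r-\frac{c_1n}{3r^2}\right\}\le
\exp\left\{-\frac{c_1n}{4r^2}\right\}.
\]
Now apply Lemma \ref{greedy} with $\lambda=c_1n/(4r^2)$, noting that
$\lambda/\log r\to\infty$.
\end{proof}

To finish the proof of Theorem \ref{th1}, let $R=\lceil20\e^{-2}\log n\rceil$.
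Since $\e\ge n^{-1/7}$, we have $R^3\log R=o(n)$. Choose the partition into atoms
uniformly at random. Fix a vertex $v$ and an atom $A$. By \eqref{hoeff}, the
probability that $v$ has at most $(1+\e)|A|/2$ neighbors in $A$ is at most
\[
e^{-\e^2|A|/2}\le e^{-\e^2R/4}\le n^{-5}.
\]
There are at most $n^2$ pairs $v,A$, and $\e|A|/2\ge1$. So a good partition
exists, and the theorem follows from Lemma \ref{main}.\qed

\subsection{Proof of Theorem \ref{th2}}

Let $j=\lceil3/\gamma\rceil$ and $R=4j$, and again choose the partition at random.
A vertex $v$ has at most $n^{1-\gamma}$ non-neighbors, counting $v$ itself. The
probability that a given atom $A$ contains at least $j$ of them is at most
$\binom{3R}{j}n^{-\gamma j}=O(n^{-3})$. So there is a partition in which every
vertex has at least $|A|-j+1$ neighbors in every atom $A$. It is good, because
$|A|\ge2j$. Now $R$ depends only on $\gamma$, and the theorem follows from Lemma
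\ref{main}.\qed

\section{Proof of Theorem \ref{th3}}\label{sec3}

Let $R=\lceil40\log n/p\rceil$, so that $R=o(n)$, and fix any partition into
atoms. Now $r$ can be large, and a gap of order $1/r$ is not enough. We replace
Phase 3 by an estimate of the expectation of $W_{ab}$ over the random graph.

\subsection{Finding the matchings}

We can assume that $G_{n,p}\supseteq G_1\cup G_2$, where $G_1,G_2$ are independent
copies of $G_{n,p/2}$. Fix two disjoint sets, each of size $N\ge R/2$. If $G_1$
has no perfect matching between them, then by Hall's theorem there is
$1\le j\le(N+1)/2$ such that some $j$ vertices of one set have no neighbor among
some $N-j+1$ vertices of the other. This has probability at most
\[
2\sum_{j\ge1}\left(N^2e^{-pN/4}\right)^j=O(n^{-3}).
\]
Phase 1 involves only $O(n^2)$ pairs of sets. So w.h.p.\ each of these pairs is
joined by a perfect matching in both $G_1$ and $G_2$.

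We take the fixed parts $F_a$ from $G_1$, without looking at the edges between
different cells $V_x$. For each pair $\{x,y\}$ and $i=1,2$, we let $m_{xy}^i$ be a
uniformly random perfect matching of $G_i$ between $V_x$ and $V_y$. If any required
matching does not exist, then we use a uniformly random bijection in its place.
This is only to make the expectations below well defined, and w.h.p.\ it does not
happen. By symmetry the $m_{xy}^i$ are uniformly random bijections. They are
independent of each other and of the $F_a$. We let $\mu_{xy}$ choose each of
$m_{xy}^1,m_{xy}^2$ with probability $1/2$.

\subsection{Mixing}

\begin{lemma}\label{annealed}
$\E W_{ab}\le16(7/8)^{\ell}$ for all $a\ne b$.
\end{lemma}

\begin{proof}
Condition on the fixed parts. This fixes $h$, and the $T_j$ are independent random
operators. Let $g,g'$ be independent and uniform in $S_r$, and define orthogonal
projections on $\cH$ by
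\[
D=\E(g,g,g,g),\qquad P=\E(g,g,g',g'),\qquad Q=\E(g,g',g,g').
\]
Two samples from $\mu_{xy}$ use the same superscript with probability $1/2$. So
$\E T_j=(D+P)/2$ for odd $j$ and $\E T_j=(D+Q)/2$ for even $j$. By
\eqref{transfer}, $\E W_{ab}$ is the expectation of
\[
w=\big(\widehat T_1\widehat T_2\cdots\widehat T_{2\ell}\,h^{\otimes4}\big)(1,1,1,1),
\]
where independent fair coins choose $\widehat T_j$ from $\{D,P\}$ for odd $j$ and
from $\{D,Q\}$ for even $j$. Let $Z$ be the number of $i$ for which the coins
choose $\widehat T_{2i-1}=P$ and $\widehat T_{2i}=Q$. Then $Z$ is distributed as
$\operatorname{Bin}(\ell,1/4)$ and $\E2^{-Z}=(7/8)^{\ell}$. It therefore suffices
to prove that
\begin{equation}\label{wZ}
|w|\le2^{4-Z}.
\end{equation}
Now $w$ is an average of products of four values of $h$, and $|h|\le1$. So
$|w|\le1$ and we can assume that $Z\ge4$.

Consider a tensor product $\rho_1\otimes\rho_2\otimes\rho_3\otimes\rho_4$ of
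irreducible representations of $S_r$. By Schur's lemma, $P$ vanishes on it unless
$\rho_1\cong\rho_2$ and $\rho_3\cong\rho_4$. Similarly, $Q$ vanishes on it unless
$\rho_1\cong\rho_3$ and $\rho_2\cong\rho_4$. Suppose that all four are equal to
$\rho$, of dimension $d_\rho$, with orthonormal basis $(e_i)$. By (P4) and Schur's
lemma, $P$ and $Q$ are then the projections onto the unit vectors
\[
\frac1{d_\rho}\sum_{i,j}e_i\otimes e_i\otimes e_j\otimes e_j
\qquad\text{and}\qquad
\frac1{d_\rho}\sum_{i,j}e_i\otimes e_j\otimes e_i\otimes e_j.
\]
These have inner product $1/d_\rho$. So $PQ$ has norm $1/d_\rho$ in this case, and
it is zero in all other cases.

Write $\cH_0=\bigoplus_\rho\cH_\rho$ as the sum of its isotypic components, and
write $h=\sum_\rho h_\rho$ accordingly. The trivial and sign representations do
not occur, so $d_\rho\ge2$. The space $\cH_\rho$ has dimension $d_\rho^2$ and is
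invariant under translation. Hence evaluation at a point is a linear functional on
$\cH_\rho$ of norm $(d_\rho^2/r!)^{1/2}$. All of our operators preserve the spaces
$\cH_{\rho_1}\otimes\cdots\otimes\cH_{\rho_4}$ and have norm at most one. It
follows that
\[
|w|\le\sum_\rho\left(\frac{d_\rho^2}{r!}\right)^2d_\rho^{-Z}\,\|h_\rho\|^4
\le2^{4-Z}\,\frac{\|h\|^4}{(r!)^2}\le2^{4-Z}.
\]
This proves \eqref{wZ}.
\end{proof}

Since $W_{ab}\ge0$, the Markov inequality gives
\[
\Pr\left(\exists\,a\ne b:W_{ab}>(15/16)^{\ell}\right)\le16L^2(14/15)^{\ell}=o(1).
\]
So w.h.p.\ all of the matchings used lie in $G_{n,p}$ and Lemma \ref{greedy}
applies with $\lambda=\ell/16\ge n/(48r)$. As $r=O(\log n/p)$ and
$np\ge\log^3n$, we conclude that w.h.p.
\[
k(G_{n,p})\ge\left\lfloor\frac{n}{576\,r\log(2r)}\right\rfloor
=\Omega\left(\frac{np}{\log^2n}\right).
\]
This completes the proof of Theorem \ref{th3}.\qed

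\end{document}
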